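\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{atheo}{Theorem}[section]
\newtheorem{adefi}[atheo]{Definition}
\newtheorem{alem}[atheo]{Lemma}
\newtheorem{arem}[atheo]{Remark}
\newtheorem{acor}[atheo]{Corollary}

\begin{document}

\title[Laplace transforms under strong mixing]{Laplace transforms of sums of strongly mixing variables: an integral test and the optimal Bernstein inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Laplace transform, strong mixing, multiplicative ergodicity, Malthusian parameter, Bernstein inequality, moderate deviations}
\subjclass[2020]{Primary: 60F10, 60G10; Secondary: 60E15, 60J80}

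\begin{abstract}
We determine which strong mixing rates force the Laplace transforms of the partial sums of a non-negative stationary sequence to decay exponentially. The same rates are those which guarantee a finite Malthusian parameter for bifurcating processes with ancestral dependence. The condition is $\sum_k 1/\log(1/\alpha(k))<\infty$, and no moment is required. In particular, geometric mixing, which suffices for exponential decay in the Markov case, does not suffice in general: the slowest possible decay has an exponent of exact order $n/\log n$. We also prove a Bernstein inequality for geometrically mixing sequences with a single factor $\log n$, show that this factor is optimal, and find the exact zone of Gaussian moderate deviations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the decay in $n$ of the Laplace transforms $\E[e^{-\gamma S_n}]$ of the partial sums of a non-negative stationary sequence. Louhichi and Ycart \cite{LY} showed that this decay governs the growth of a population of dividing cells whose lifetimes are dependent along each line of descent. Their basic hypothesis, multiplicative ergodicity, asks that the transforms behave like $A(\gamma)\rho(\gamma)^n$. It has been checked on Markov models, by explicit computation \cite{KLY} or by spectral methods \cite{KM,HP,HLP}. In particular Herv\'e and P\`ene \cite{HP} treat classes of geometrically ergodic chains without any exponential moment. Now lifetimes need not be Markovian, and a stationary aperiodic Harris chain is geometrically ergodic exactly when it is absolutely regular with a geometric rate (see \cite{Bradley}). One would therefore like to know how much of the theory is due to mixing alone. The first point to decide is whether the Laplace transforms decay exponentially at all.

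They do for geometrically ergodic chains (e.g.\ by \cite{DG}) and for uniformly mixing sequences \cite{Sch}. For strong mixing the known results leave a gap. Bryc and Dembo \cite{BD} proved the large deviation principle for bounded sequences when $\alpha(k)$ decreases faster than $\exp(-k(\log k)^{1+\delta})$. For geometric rates, the reference results are those of Merlev\`ede, Peligrad and Rio \cite{MPR} (see \cite{MPR2} for slower rates). For centered variables bounded by $M$, they bound $\P(|S_n|\ge x)$ by
\begin{equation}\label{MPRbounds}
\exp\Big(-\frac{c\,x^2}{nM^2+Mx\log n\,\log\log n}\Big)
\quad\text{and by}\quad
\exp\Big(-\frac{c\,x^2}{nv^2+M^2+Mx(\log n)^2}\Big),
\end{equation}
where $v^2$ is a sum of absolute covariances. For Markov chains, one logarithm is enough in a bound of the second type \cite{Ad} and none is needed in the first \cite{DG}. To our knowledge, the right factors in \eqref{MPRbounds} were not known, nor whether the first bound needs a logarithm at all.

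We close this gap. Exponential decay of the Laplace transforms, finiteness of the Malthusian parameter and Hoeffding's inequality hold for all sequences with a given mixing rate if and only if $\sum_k1/\log(1/\alpha(k))$ converges. The main point is the necessity of this condition. It rests on the construction of absolutely regular sequences in which very long runs are much more likely than the mixing rate suggests. For geometric rates we prove that both factors $\log n\log\log n$ and $(\log n)^2$ in \eqref{MPRbounds} can be replaced by $\log n$, also in Hilbert spaces, and by nothing of smaller order.

Section \ref{results} contains the main statements, the notations, and two general results from which everything is deduced: a deviation inequality valid for any mixing rate, and an existence theorem for sequences with long runs. The integral test is derived in Section \ref{sec-test} and the results on geometric mixing in Section \ref{sec-geo}. The two general results are proved in Appendix \ref{app}.

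\section{Notations and main results}\label{results}

\subsection{Decay of Laplace transforms, deviation inequalities}

Let $Y=(Y_k)_{k\ge1}$ be a stationary sequence with values in $[0,+\infty)$, and $S_n:=Y_1+\dots+Y_n$. For $\gamma>0$ we set
\begin{equation}\label{defrho}
L_Y^{(n)}(\gamma):=\E\big[e^{-\gamma S_n}\big],\qquad
\rho_Y(\gamma):=\limsup_{n\to\infty}\big(L_Y^{(n)}(\gamma)\big)^{1/n}.
\end{equation}
Multiplicative ergodicity in the sense of \cite{LY,HP} implies that $L_Y^{(n)}(\gamma)\sim A(\gamma)\rho_Y(\gamma)^n$ with $A(\gamma)>0$. Its first use in \cite{HP} is to establish the property
\begin{equation}\label{P1}
\nu:=\inf\Big\{\gamma>0\ :\ \sum_{n\ge1}2^nL_Y^{(n)}(\gamma)<\infty\Big\}<\infty .
\end{equation}
Suppose that each cell splits in two at the end of its life, and that the lifetimes along every line of descent are distributed as $Y$. The mean number of cells at time $t$ is then $\E[N_t]=1+\sum_{n\ge1}2^{n-1}\P(S_n\le t)$, so that $\nu=\limsup_{t\to\infty}t^{-1}\log\E[N_t]$ is the Malthusian parameter.

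We write $\alpha_Y(k)\le\beta_Y(k)$ for the coefficients of strong mixing and of absolute regularity of $Y$ (see Section \ref{nota}).

\begin{adefi}
A {\bf rate} is a non-increasing sequence $a=(a_k)_{k\ge1}$ in $(0,1)$ such that $\varphi(k):=\log(1/a_k)$ grows at most polynomially. We set
$$U_n:=\sum_{k=1}^n\frac1{\log(1/a_k)}.$$
\end{adefi}

The growth restriction on $\varphi$ is only used to build counter-examples. It is far from the critical growth, which is about $k\log k$.

\begin{atheo}[Integral test]\label{thm-test}
For any rate $a$, the following assertions are equivalent.
\begin{enumerate}[(a)]
\item $\displaystyle\sum_{k\ge1}\frac1{\log(1/a_k)}<\infty$.
\item Every non-negative stationary $Y$, not a.s.\ zero, with $\alpha_Y\le a$ satisfies $\rho_Y(\gamma)<1$ for all $\gamma>0$.
\item Every positive stationary $Y$ with $\alpha_Y\le a$ satisfies \eqref{P1}.
\item For every bounded centered real stationary $X$ with $\alpha_X\le a$, there is $c>0$ such that $\P(|X_1+\dots+X_n|\ge x)\le3e^{-cx^2/n}$ for all $n\ge1$ and $x>0$.
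\end{enumerate}
If (a) holds, the upper limit in \eqref{defrho} is a limit for every $Y$ as in (b), and $\lim_{\gamma\to\infty}\rho_Y(\gamma)=0$ for every $Y$ as in (c).

If (a) fails, there is a stationary $Y$ with values in $(0,1]$ and $\beta_Y\le a$ such that
\begin{equation}\label{slow}
\forall\delta>0,\qquad \lim_{n\to\infty}\frac1n\log\P(S_n\le\delta n)=0 .
\end{equation}
For this sequence $\rho_Y\equiv1$, $\nu=\infty$, and multiplicative ergodicity fails at every $\gamma>0$.
\end{atheo}

For instance (a) fails for $a_k=e^{-k}$. If $\varphi(k)\sim k\log k\,(\log\log k)^s$, it holds if and only if $s>1$. The next result gives the slowest possible decay.

\begin{atheo}[Worst decay]\label{thm-decay}
Let $a$ be a rate such that $\varphi(k)/k$ is non-decreasing. For every $Y$ as in (b) and every $\gamma>0$, there is $c>0$ such that
$$\forall n\ge1,\qquad L_Y^{(n)}(\gamma)\le\exp(-c\,n/U_n).$$
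Conversely, there are $C>0$ and a $\{0,1\}$-valued $Y$ as in (b), with $\beta_Y\le a$, such that
$$\forall n\ge1,\ \forall\gamma>0,\qquad L_Y^{(n)}(\gamma)\ge\P(S_n=0)\ge\exp(-C\,n/U_n).$$
\end{atheo}

We now turn to geometric rates and to bounded variables $X_k$, whose partial sums are again denoted by $S_n$. The inequality below does not require stationarity.

\begin{atheo}[Optimal Bernstein inequality]\label{thm-bern}
There is a universal constant $c>0$ with the following property. Let $X_1,\dots,X_n$ be centered random variables in a separable Hilbert space, with $\|X_i\|\le M$ and $\alpha_X(k)\le e^{-k/\tau}$ for some $\tau\ge1$ and all $k\ge1$. Set $v^2:=\max_{0\le i<j\le n}\E\|S_j-S_i\|^2/(j-i)$. Then
\begin{equation}\label{bern}
\forall x>0,\qquad \P\Big(\max_{j\le n}\|S_j\|\ge x\Big)\le3\exp\Big(-\frac{c\,x^2}{nv^2+M\tau x\log(en)}\Big).
\end{equation}
Moreover there is a centered real stationary sequence with $|X_k|\le1$ and $\beta_X(k)\le e^{-k}$ such that, for all large $n$,
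\begin{equation}\label{bern-low}
\P(S_n\ge n/2)\ge\exp(-100\,n/\log n).
\end{equation}
\end{atheo}

By \eqref{bern-low}, the factor $\log(en)$ in \eqref{bern} cannot be replaced by $o(\log n)$, even if $v^2$ is replaced by $M^2$ and $c$ is allowed to depend on the sequence.

In \cite{MPR} the moderate deviation principle is obtained for deviations of size $o(n/(\log n\log\log n))$. The exact zone is the following.

\begin{atheo}[Moderate deviations]\label{thm-mdp}
Let $\tau\ge1$. Let $X$ be a bounded centered real stationary sequence with $\alpha_X(k)\le e^{-k/\tau}$ and $\sigma^2:=\lim_n\Var(S_n)/n>0$. If $x_n/\sqrt n\to\infty$ and $x_n=o(n/\log n)$, then
\begin{equation}\label{mdp}
\lim_{n\to\infty}\frac n{x_n^2}\log\P(S_n\ge x_n)=-\frac1{2\sigma^2}.
\end{equation}
For every $\delta>0$, there is such a sequence $X$ for which \eqref{mdp} fails with $x_n=\delta n/\log n$.
\end{atheo}

\begin{arem}\label{rem-method}
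Here is an outline of the method. For the upper bounds we look at the time $N(x)$ needed to bring a Laplace transform below $e^{-x-1}$. Mixing makes $N$ subadditive up to the length of a gap, and (a) is the de Bruijn--Erd\H os condition \cite{dBE,Ham} for this error. Approximate subadditivity is already the tool of \cite{BD}, and our proof that $\rho_Y$ is a limit is a variant of theirs. To get \eqref{bern}, we apply the same recursion to the Laplace transforms of the successive times at which $S$ moves by a fixed amount. Such times are those of the Hoffmann-J\o rgensen inequality \cite{HJ}.

The de Bruijn--Erd\H os condition is known to be sharp for numerical sequences \cite{FR}. The difficulty is to realize an extremal sequence by a process which mixes on all events. We cover $\Z$ by random intervals and add signed corrections which erase the effect of an interval as soon as a short piece of it is not observed. Each correction is a parity perturbation, as in Bernstein's example of pairwise independent events; see also the algebraic construction of one-dependent processes in \cite{AGKV}. The work consists in showing that the corrections at all scales together still define a probability measure.

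We do not claim that (a) implies the existence of the prefactor $A(\gamma)$.
\end{arem}

\subsection{Notations}\label{nota}

For a sequence $X=(X_i)_i$, let $\cF_j:=\sigma(X_i,\,i\le j)$ and $\cF^j:=\sigma(X_i,\,i\ge j)$. For $k\ge1$,
$$\alpha_X(k):=\sup_j\ \sup\big\{|\P(A\cap B)-\P(A)\P(B)|\ :\ A\in\cF_j,\ B\in\cF^{j+k}\big\}.$$
The coefficient $\beta_X(k)$ is the supremum over $j$ of $\frac12\|P_j-Q_j\|$. Here $P_j$ is the joint law of $(X_i)_{i\le j}$ and $(X_i)_{i\ge j+k}$, $Q_j$ is the product of their laws, and $\|\cdot\|$ is the total variation norm. We will use two standard facts (see \cite{Bradley} for background). The $\beta$-coefficient of a countable family of independent sequences is at most the sum of their $\beta$-coefficients. And if $V,W$ take values in $[0,1]$ and are measurable for $\cF_j$ and $\cF^{j+k}$ respectively, then
\begin{equation}\label{cov}
|\Cov(V,W)|=\Big|\int_0^1\!\!\int_0^1\Cov(\one_{V>s},\one_{W>t})\,ds\,dt\Big|\le\alpha_X(k).
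\end{equation}

The length of the gap needed to decouple past and future up to $e^{-x}$ is
$$G_X(x):=\#\{k\ge1\ :\ \alpha_X(k)>e^{-x}\}.$$
This function is non-decreasing, $\alpha_X(G_X(x)+1)\le e^{-x}$ whenever $G_X(x)<\infty$, and
\begin{equation}\label{intG}
\int_0^\infty\frac{G_X(t)}{t^2}\,dt=\sum_{k\ge1}\frac1{\log(1/\alpha_X(k))}.
\end{equation}
Intervals of indices are finite intervals of integers, $|I|$ is the cardinality of $I$, and $S_I:=\sum_{i\in I}X_i$. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{General results}

We begin with an elementary lemma on nearly subadditive functions.

\begin{alem}\label{lem-double}
Let $N,E:[1,\infty)\to[0,\infty)$ be non-decreasing and satisfy $N(2x)\le2N(x)+E(x)$ for all $x\ge1$. Then, for all $x\ge1$, all integers $j\ge0$ and all $p\ge1$,
$$\frac{N(2^jx)}{2^jx}\le\frac{N(x)}x+\int_x^{2^jx}\frac{E(t)}{t^2}\,dt,
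\qquad
N(p)\le2p\Big(N(1)+\int_1^{2p}\frac{E(t)}{t^2}\,dt\Big).$$
\end{alem}

\begin{proof}
We have $\frac{N(2y)}{2y}-\frac{N(y)}y\le\frac{E(y)}{2y}\le\int_y^{2y}E(t)t^{-2}dt$. Summing over $y=x,2x,\dots,2^{j-1}x$ gives the first inequality. For the second one, take $x=1$ and $p\le2^j<2p$.
\end{proof}

The first general result holds for an arbitrary mixing rate.

\begin{atheo}\label{thm-dev}
Let $X_1,\dots,X_n$ be random variables in a separable Banach space with $\|X_i\|\le M$, where $M>0$. For $m\ge1$, let $\mu(m)$ be the maximum of $\E\|S_I\|$ over the intervals $I\subset[1,n]$ with $|I|\le m$. For $p\in[1,n]$ set
$$\Gamma(p):=\int_1^{8p}G_X\big(4t+\log(n/p)\big)\frac{dt}{t^2}.$$
Then, with $C_0=5120$,
$$\P\Big(\max_{j\le n}\|S_j\|\ge C_0\,p\,\big(\mu(n/p)+M+M\Gamma(p)\big)\Big)\le e^{-p}.$$
\end{atheo}

Theorem \ref{thm-dev} is proved in Appendix \ref{app-dev}. It yields a Hoeffding inequality.

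\begin{acor}\label{cor-hoeff}
Let $X_1,\dots,X_n$ be centered and real, with $|X_i|\le M$. Set $\Theta:=1+\sum_k1/\log(1/\alpha_X(k))$. Then, for a universal $c>0$,
$$\forall x>0,\qquad\P\Big(\max_{j\le n}|S_j|\ge x\Big)\le3\exp\Big(-\frac{c\,x^2}{\Theta^2M^2n}\Big).$$
\end{acor}

\begin{proof}
By \eqref{cov}, $|\Cov(X_i,X_{i+k})|\le4M^2\alpha_X(k)$. Since $u\le1/\log(1/u)$ on $(0,1)$, this gives $\mu(m)\le M\sqrt{8\Theta m}$. By \eqref{intG}, $G_X(x)\le\Theta x$ for all $x\ge0$. From $G_X(4t+y)\le G_X(8t)+G_X(2y)$ we then get $\Gamma(p)\le8\Theta+2\Theta\log(n/p)$. Hence the threshold in Theorem \ref{thm-dev} is at most $C\Theta M\sqrt{np}$, with $C\ge1$ universal. Choose $p$ so that this quantity equals $x$. If $p\in[1,n]$, the theorem applies. If $p<1$, then $3e^{-p}>1$. If $p>n$, then $x>Mn$ and the probability is zero.
\end{proof}

The second general result provides all our lower bounds. It is proved in Appendix \ref{app-runs}.

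\begin{atheo}\label{thm-runs}
Let $a$ be a rate and $\varepsilon\in(0,1)$. There is a $\{0,1\}$-valued stationary sequence $(X_k)_{k\in\Z}$ with
$$\P(X_0=1)\le\varepsilon\qquad\text{and}\qquad\forall k\ge1,\quad\beta_X(k)\le\varepsilon a_k,$$
such that $q_n:=-\log\P(X_1=\dots=X_n=1)$ is finite for all $n$ and satisfies:
\begin{enumerate}[(i)]
\item $q_n=o(n)$ if $\sum_k1/\varphi(k)=\infty$;
\item $q_n=O(n/U_n)$ if $\varphi(k)/k$ is non-decreasing;
\item $q_n\le100\,n/\log n$ for all large $n$ if $a_k=e^{-k/\tau}$ with $\tau\ge1$.
\end{enumerate}
\end{atheo}

\section{Integral test: proof of Theorems \ref{thm-test} and \ref{thm-decay}}\label{sec-test}

Let $Y$ be non-negative, stationary, not a.s.\ zero, with $\alpha_Y(k)\to0$. Fix $\gamma>0$ and write $L_n:=L_Y^{(n)}(\gamma)$. The sequence $(L_n)$ is positive and non-increasing. It tends to $0$, because $Y$ is ergodic and so $S_n\to\infty$ a.s. We may therefore define
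$$N(x):=\min\{n\ge1\ :\ L_n\le e^{-x-1}\},\qquad x\ge1 .$$

\begin{alem}\label{lem-sub}
For all $x,y\ge1$, $N(x+y)\le N(x)+N(y)+G_Y(x+y+2)$. In particular Lemma \ref{lem-double} applies with $E(x)=G_Y(4x)$.
\end{alem}

\begin{proof}
As $Y\ge0$, deleting $g$ consecutive terms of the sum can only increase the Laplace transform. So \eqref{cov} and stationarity give $L_{n+g+n'}\le L_nL_{n'}+\alpha_Y(g+1)$. For $n=N(x)$, $n'=N(y)$ and $g=G_Y(x+y+2)$, the right-hand side is at most $2e^{-x-y-2}\le e^{-x-y-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-test} when (a) holds]
Assertion (d) follows from Corollary \ref{cor-hoeff}. Let $Y$ be as in (b). We use the theorem of de Bruijn and Erd\H os \cite{dBE} (see also \cite{Ham}): if $u_{i+j}\le u_i+u_j+f(i+j)$ for all integers $i,j\ge1$, where $f\ge0$ is non-decreasing and $\sum_jf(j)/j^2<\infty$, then $u_j/j$ has a limit in $[-\infty,\infty)$. By Lemma \ref{lem-sub} and \eqref{intG}, $N(j)/j$ thus converges to some $\kappa(\gamma)\in[0,\infty)$.

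For large $n$, let $j_n$ be the largest integer $j$ such that $N(j)\le n$. Then $j_n\to\infty$ and $N(j_n)\le n<N(j_n+1)$, so that $n/j_n\to\kappa(\gamma)$. Also $e^{-j_n-2}<L_n\le e^{-j_n-1}$. Hence
$$\lim_{n\to\infty}L_n^{1/n}=e^{-1/\kappa(\gamma)}<1,$$
with the convention $e^{-1/0}=0$. This proves (b) and the existence of the limit.

By Lemma \ref{lem-double}, for every integer $x\ge1$,
$$\kappa(\gamma)\le\frac{N(x)}x+\int_x^\infty\frac{G_Y(4t)}{t^2}\,dt.$$
If $Y$ is positive, then $L_Y^{(1)}(\gamma)\to0$ as $\gamma\to\infty$, so for fixed $x$ we have $N(x)=1$ when $\gamma$ is large. Letting $\gamma\to\infty$ and then $x\to\infty$, we obtain $\kappa(\gamma)\to0$, that is $\rho_Y(\gamma)\to0$. The series in \eqref{P1} converges as soon as $\rho_Y(\gamma)<1/2$, whence (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-test} when (a) fails]
Let $X^{(j)}$, $j\ge1$, be independent sequences given by Theorem \ref{thm-runs} with $\varepsilon=2^{-j}$. By the Borel--Cantelli lemma,
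$$J_k:=\sup\big(\{0\}\cup\{j\ge1:X^{(j)}_k=1\}\big)$$
is a.s.\ finite. The sequence $Y_k:=2^{-J_k}$ is stationary, takes values in $(0,1]$, and $\beta_Y(k)\le\sum_j2^{-j}a_k=a_k$. If $X^{(j)}_1=\dots=X^{(j)}_n=1$, then $S_n\le2^{-j}n$. So \eqref{slow} follows from Theorem \ref{thm-runs}(i).

Taking $\delta=\E[Y_1]/2$ shows that (d) fails for $Y-\E[Y_1]$. Moreover $L_Y^{(n)}(\gamma)\ge e^{-\gamma\delta n}\P(S_n\le\delta n)$ for all $\delta>0$, so $L_Y^{(n)}(\gamma)^{1/n}\to1$ for all $\gamma>0$. Thus $\rho_Y\equiv1$ and $\nu=\infty$, and (b), (c) fail. Finally $S_n\to\infty$ a.s.\ by the ergodic theorem. Hence $L_Y^{(n)}(\gamma)/\rho_Y(\gamma)^n\to0$, which excludes multiplicative ergodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decay}]
Here $\varphi(k)\ge k\varphi(1)$. If $1\le p\le n\varphi(1)/8$, every $k$ with $\varphi(k)\le8p$ is at most $n$, so that
$$\int_1^{2p}\frac{G_Y(4t)}{t^2}\,dt=4\int_4^{8p}\frac{G_Y(t)}{t^2}\,dt\le4\sum_{k:\,\varphi(k)\le8p}\frac1{\varphi(k)}\le4U_n.$$
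Since $U_n\ge1/\varphi(1)$, Lemmas \ref{lem-double} and \ref{lem-sub} give $N(p)\le C_1pU_n$, with $C_1\ge8$ independent of $n$ and $p$. Take $p:=n/(C_1U_n)$, which is at most $n\varphi(1)/8$. If $p\ge1$, then $N(p)\le n$ and so $L_n\le e^{-p}$. If $p<1$, then $L_n\le L_1\le L_1^p$, where $L_1<1$. This proves the upper bound.

For the lower bound take $Y_k=1-X_k$, with $X$ given by Theorem \ref{thm-runs} for $\varepsilon=1/2$, and use (ii).
\end{proof}

\section{Geometric mixing: proof of Theorems \ref{thm-bern} and \ref{thm-mdp}}\label{sec-geo}

\subsection{Proof of Theorem \ref{thm-bern}}

We have $\mu(m)\le v\sqrt m$ and $G_X(x)\le\tau x$. Hence, for $1\le p\le n$,
$$\Gamma(p)\le\tau\big(4\log(8p)+\log(n/p)\big)\le C\tau\log(en).$$
The threshold in Theorem \ref{thm-dev} is therefore at most $C(v\sqrt{np}+M\tau p\log(en))$, with $C$ universal. Take
$$p:=\frac{c\,x^2}{nv^2+M\tau x\log(en)},$$
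where $c\in(0,1)$ satisfies $C(\sqrt c+c)\le1$. If $p\in[1,n]$, the threshold is at most $x$ and \eqref{bern} follows. If $p<1$, \eqref{bern} is trivial. If $p>n$, then $x>Mn$ and the probability is zero.

For \eqref{bern-low}, center the sequence given by Theorem \ref{thm-runs} for $a_k=e^{-k}$ and $\varepsilon=1/2$. On the event that its first $n$ terms equal $1$, the centered sum is at least $n/2$. We conclude by (iii). \qed

\subsection{Proof of the first part of Theorem \ref{thm-mdp}}

We may assume $|X_k|\le1$. By the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied to $S_n/x_n$ with speed $x_n^2/n$, it is enough to prove that
\begin{equation}\label{GE}
\log\E[e^{tS_n}]\sim\sigma^2nt^2/2
\end{equation}
whenever $t=t_n$ satisfies $t\log n\to0$ and $nt^2\to\infty$. Changing $X$ into $-X$ if necessary, we take $t>0$. We follow the Cantor-like decomposition of \cite{MPR}, and use \eqref{bern} for the remainder.

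Set $n_0:=n$ and
$$g_j:=\big\lceil\tau\big(2tn_j+3\log(1/t)\big)\big\rceil,\qquad n_{j+1}:=\lfloor(n_j-g_j)/2\rfloor ,$$
up to the first index $J$ such that $n_J\le t^{-1/2}$. For large $n$ we have $1\le J\le\log_2n$, and
$$\sum_{j<J}\Big(1-\frac{2n_{j+1}}{n_j}\Big)\le\sum_{j<J}\frac{g_j+1}{n_j}\le2\tau t\log_2n+2t^{1/2}\big(3\tau\log(1/t)+2\big)\longrightarrow0 .$$
Therefore $2^Jn_J\sim n$ and $n_J\to\infty$. Start from $[1,n]$ and, at step $j$, replace each interval of length $n_j$ by the two intervals formed by its first and its last $n_{j+1}$ points. Let $K$ be the union of the $2^J$ final intervals, and $S_K:=\sum_{i\in K}X_i$.

Fix $u\in(0,2]$, and let $F_j:=\E[\exp(ut\sum_{i\in K\cap I}X_i)]$, where $I$ is any of the intervals of length $n_j$ in the construction. By Jensen's inequality $F_j\ge1$. By \eqref{cov},
$$|\log F_j-2\log F_{j+1}|\le|F_j-F_{j+1}^2|\le e^{2tn_j}\alpha_X(g_j)\le t^3 .$$
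Hence $|\log F_0-2^J\log F_J|\le nt^3$. Since $tn_J\to0$, Taylor's formula gives $\log F_J\sim u^2t^2\sigma^2n_J/2$. Thus
\begin{equation}\label{main-part}
\log\E[e^{utS_K}]\sim u^2\sigma^2nt^2/2.
\end{equation}

The remainder $R:=S_n-S_K$ is a sum of $r=o(n)$ terms. Renumbered in increasing order, they still satisfy $\alpha(k)\le e^{-k/\tau}$, and their parameter $v^2$ is bounded thanks to \eqref{cov}. So \eqref{bern} gives
$$\P(|R|\ge x)\le3e^{-cx^2/r}+3e^{-cx/\log(en)}.$$
Let $q>0$ be fixed. Since $t\log n\to0$, integrating this bound shows that $\E[e^{qt|R|}]\le Ce^{Cq^2t^2r}$ for large $n$. Hence $\log\E[e^{qt|R|}]=o(nt^2)$.

Let $u\in(1,2]$ and $1/u+1/q=1$. H\"older's inequality gives
$$\E[e^{tS_n}]\le\E[e^{utS_K}]^{1/u}\,\E[e^{qt|R|}]^{1/q},\qquad
\E[e^{tS_K/u}]\le\E[e^{tS_n}]^{1/u}\,\E[e^{qt|R|}]^{1/q}.$$
By \eqref{main-part}, all limit points of the ratio of the two sides of \eqref{GE} lie in $[1/u,u]$. We let $u$ decrease to $1$. \qed

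\subsection{Proof of the second part of Theorem \ref{thm-mdp}}

Let $X'$ be given by Theorem \ref{thm-runs} for $a_k=e^{-k/\tau}$ and some $\varepsilon\le1/16$. Let $(\eta_k)$ be independent uniform signs, independent of $X'$, and set
$$X_k:=X'_k-\E[X'_k]+\sqrt\varepsilon\,\eta_k.$$
The sequence $(X'_k,\eta_k)_k$ has $\beta$-coefficients at most $\varepsilon e^{-k/\tau}$. By \eqref{cov}, $\varepsilon\le\sigma^2\le(2+2\tau)\varepsilon$. Moreover $X_k\ge-1/2$, and $X_k\ge1/2$ when $X'_k=1$.

Let $x_n=\delta n/\log n$ and $y:=\lceil x_n\rceil$. Consider the events
$$A:=\{X'_1=\dots=X'_{6y}=1\},\qquad A':=\{S_n-S_{7y}\ge-y\}.$$
On $A\cap A'$ we have $S_n\ge3y-y/2-y\ge x_n$. By Chebyshev's inequality $\P(A')\to1$. So, for large $n$,
$$\P(S_n\ge x_n)\ge\tfrac12\exp\big(-600\,y/\log(6y)\big)-e^{-y/\tau}.$$
It follows that $\liminf_n(n/x_n^2)\log\P(S_n\ge x_n)\ge-600/\delta$. This is larger than $-1/(2\sigma^2)$ if $\varepsilon$ is small enough. \qed

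\appendix

\section{Proofs of the general results}\label{app}

\subsection{Proof of Theorem \ref{thm-dev}}\label{app-dev}

Set $X_i:=0$ for $i>n$, and write $\alpha,G$ for $\alpha_X,G_X$. Let
$$m:=n/p,\qquad \mu:=\mu(m),\qquad g_0:=G(4+\log m),\qquad K:=160\mu+(2g_0+1)M .$$
Call an interval $I$ \emph{large} if $\|S_I\|\ge K$. For an integer $s\ge0$, let $T(s)$ be the smallest $j>s$ such that $(s,j]$ contains a large interval. We put $T(s)=\infty$ if there is no such $j$, and $T(\infty)=\infty$. The map $T$ is non-decreasing, and $T(s)\ge s+K/M$. Let $T_r$ be its $r$-th iterate. The event $\{T_r(s)=j\}$ belongs to $\cF_j$, and $T_r(s)$ is $\cF^{s+1}$-measurable. We study the Laplace transforms
$$h(r):=\sup_{s\ge0}\E\big[e^{-3(T_r(s)-s)/m}\big].$$
The function $h$ is non-increasing, and $h(r)=0$ for $r>n$.

\begin{alem}\label{lem-h1}
We have $h(1)\le e^{-2}$.
\end{alem}

\begin{proof}
This is Ottaviani's argument with a gap. Fix $s$ and set $s':=s+\lfloor m\rfloor$. If $T(s)\le s'$, then $\|S_{(s,j]}\|\ge K/2$ for some $j\in(s,s']$. Let $A_j\in\cF_j$ be the event that $j$ is the first such index. Let
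$$B_j:=\{\|S_{(j+g_0,s']}\|>40\mu\},\qquad B:=\{\|S_{(s,s']}\|>40\mu\},$$
an empty sum being zero. These events have probability at most $1/40$. On $A_j\setminus B_j$ we have $\|S_{(s,s']}\|\ge K/2-g_0M-40\mu>40\mu$. So $A_j\subset B\cup B_j$, and
$$\P(T(s)\le s')\le\P(B)+\sum_{s<j\le s'}\big(\P(A_j)\P(B_j)+\alpha(g_0+1)\big)\le\frac1{20}+e^{-4}.$$
If $T(s)>s'$, then $T(s)-s>m$. Hence $h(1)\le\frac1{20}+e^{-4}+e^{-3}<e^{-2}$.
\end{proof}

\begin{alem}\label{lem-h2}
If $r\ge1$ and $d,g\ge0$ are integers such that $dK\ge gM$, then
$$h(2r+d)\le h(r)^2+m\,\alpha(g+1).$$
\end{alem}

\begin{proof}
Fix $s$. For every $j$ we have $T_d(j)\ge j+g$. Therefore, on $\{T_r(s)=j\}$,
$$T_{2r+d}(s)=T_r(T_d(j))\ge T_r(j+g).$$
The variable $W_j:=e^{-3(T_r(j+g)-j-g)/m}$ takes values in $[0,1]$, is $\cF^{j+g+1}$-measurable, and has mean at most $h(r)$. By \eqref{cov},
\begin{align*}
\E\big[e^{-3(T_{2r+d}(s)-s)/m}\big]
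&\le\sum_{j>s}e^{-3(j-s)/m}\,\E\big[\one_{\{T_r(s)=j\}}W_j\big]\\
&\le\sum_{j>s}e^{-3(j-s)/m}\big(\P(T_r(s)=j)\,h(r)+\alpha(g+1)\big).
\end{align*}
We conclude with $\sum_{i\ge1}e^{-3i/m}\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dev}]
For $x\ge1$ let $N(x):=\min\{r\ge1:h(r)\le e^{-x-1}\}$. By Lemma \ref{lem-h1}, $N(1)=1$. Apply Lemma \ref{lem-h2} with $r=N(x)$, $g=G(4x+\log m)$ and $d=\lceil gM/K\rceil$. It gives $h(2r+d)\le e^{-2x-2}+e^{-4x}\le e^{-2x-1}$, so that
$$N(2x)\le2N(x)+1+\frac MK\,G(4x+\log m).$$
By Lemma \ref{lem-double}, the integer $r:=N(4p)$ satisfies $r\le8p\,(2+M\Gamma(p)/K)$. By Markov's inequality,
$$\P(T_r(0)\le n)\le e^{3n/m}h(r)\le e^{3p-4p}=e^{-p}.$$

If $s<j\le T(s)$, the interval $(s,j-1]$ is not large, so $\|S_{(s,j]}\|<K+M\le2K$. Consequently, on $\{T_r(0)>n\}$,
$$\max_{j\le n}\|S_j\|<2Kr\le32pK+16pM\Gamma(p).$$
Since $\Gamma(p)\ge g_0\int_1^8t^{-2}dt\ge g_0/2$, we have $K\le160\mu+M+4M\Gamma(p)$. The theorem follows.
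\end{proof}

\subsection{Proof of Theorem \ref{thm-runs}}\label{app-runs}

We will attach to every interval $I\subset\Z$ a weight $w_I$ and a partition into blocks. We will then show that there is a random set $Z\subset\Z$ such that, for every finite $A\subset\Z$,
\begin{equation}\label{void}
\P(Z\cap A=\emptyset)=\exp\Big(-\sum_Iw_I\,d_I(A)\Big),\qquad d_I(A):=\one_{\{A\text{ meets every block of }I\}}.
\end{equation}
The required sequence is $X_k:=\one_{\{k\in Z\}}$.

\subsubsection*{Weights and blocks}
Let $\psi(k):=k+\varphi(k)$. Let $B\ge3$ be a large number, to be chosen in terms of $a$ and $\varepsilon$. For $p\ge0$ define
$$b_k:=\max\big(B,2\psi(6k)\big),\qquad H(p):=\#\{k\ge1:b_k\le p\},$$
$$\Lambda(p):=\frac pB+\frac14\sum_{k\ge1}\Big(\frac p{b_k}-1\Big)_+ .$$
The sequence $(b_k)$ is non-decreasing and $b_k\ge12k$. So $\Lambda$ is an increasing homeomorphism of $[0,\infty)$, with $\Lambda(B)=1$. Set $p_n:=\Lambda^{-1}(n)$ for $n\ge1$.

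For $p\ge B$, the Lipschitz constant of $\Lambda$ on $[0,p]$ is at most $\frac13+\frac1{48}(1+\log p)\le\log p$. Hence
\begin{equation}\label{pn}
n\le p_n\log p_n\qquad\text{and}\qquad p_n\ge\max(B,\sqrt n).
\end{equation}
Since $\psi$ grows at most polynomially, there is $\eta\in(0,1)$, depending only on $a$, such that for large $B$
\begin{equation}\label{Hp}
\forall p\ge B,\qquad H(p)\ge p^\eta .
\end{equation}
If $y_1,\dots,y_r\ge0$ have sum $p$, then $p/b_k-1=\sum_i(y_i/b_k-1)+r-1$. Using this for the $H(p)$ indices $k$ such that $b_k\le p$, we get
\begin{equation}\label{nearsub}
\Lambda(p)\le\sum_{i=1}^r\Lambda(y_i)+\frac{r-1}4\,H(p).
\end{equation}

Let $I$ be an interval of length $n\ge1$, and write $p=p_n$, $m=H(p_n)$. We set
$$w_I:=e^{-p_n},\qquad\theta_I:=\frac1{4n^3}.$$
If $n<3m$, then $I$ is its own unique block. Otherwise we cut $I$ into $\ell$ consecutive intervals, called blocks, where $\ell$ is the largest odd integer not exceeding $n/m$. Their lengths are $\lceil n/\ell\rceil$ or $\lfloor n/\ell\rfloor$, the longer ones coming first. In all cases the number $\ell_I$ of blocks is odd and the blocks have length at most $3m$. They have length at least $m$ if $\ell_I>1$. By \eqref{pn} and \eqref{Hp}, for large $B$ we have, for every $I$,
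\begin{equation}\label{largeB}
\ell_I\le p^{1-\eta}\log p\le p/4\qquad\text{and}\qquad\log(4n^3)\log p<m/4 .
\end{equation}
By \eqref{pn} we may also fix $B$ so large that
\begin{equation}\label{small}
3\sum_{n\ge1}n\,e^{-p_n/4}\le\varepsilon .
\end{equation}

The function $\Lambda$ has been chosen for the sake of the following lemma.

\begin{alem}\label{lem-dom}
Let $F$ be a union of blocks of $I$, distinct from $\emptyset$ and from $I$. Let $J_1,\dots,J_r$ be the maximal intervals contained in $F$. Then $\prod_{i=1}^r(\theta_Iw_{J_i})\ge w_I$.
\end{alem}

\begin{proof}
With $s:=\log(4n^3)$, we have to show that $\sum_i(p_{|J_i|}+s)\le p$. Assume the contrary. Then there are $y_i\in[0,p]$ with sum $p$ such that $y_i\le p_{|J_i|}+s$. The Lipschitz bound gives $\Lambda(y_i)\le|J_i|+s\log p$. By \eqref{nearsub} and \eqref{largeB},
$$n=\Lambda(p)\le|F|+r\,(s\log p+m/4)<|F|+rm/2 .$$
But $I\setminus F$ contains at least $\max(1,r-1)\ge r/2$ blocks, each of length at least $m$. This is a contradiction.
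\end{proof}

\subsubsection*{Existence of the random set}
If $\pi$ is a signed measure on the family of subsets of a finite set, we define
$$\widehat\pi(A):=\pi(\{F\ :\ F\cap A=\emptyset\}).$$
We write $\pi(F)$ for $\pi(\{F\})$, and $e_I(A):=\one_{\{A\cap I\neq\emptyset\}}$. Consider
$$D_I:=\sum_F(-1)^{\#F}\delta_F,$$
where $F$ runs over the $2^{\ell_I}$ unions of blocks of $I$ and $\#F$ is the number of blocks in $F$. Expanding the product over the blocks $b$ of $I$, we see that
\begin{equation}\label{DI}
d_I(A)=\prod_b\big(1-\one_{\{b\cap A=\emptyset\}}\big)=\widehat D_I(A).
\end{equation}
In particular $D_I$ has total mass $0$.

When $\ell_I>1$, the factor $e^{-w_Id_I}$ in \eqref{void} is not the transform of a positive measure. To repair this, each interval borrows a small part of the weight of its subintervals. Let $\cJ(I)$ be the set of non-empty intervals $J\ne I$ which are unions of blocks of $I$. The interval $I$ borrows the weight $\theta_Iw_J$ from each $J\in\cJ(I)$. In turn, the total weight that it lends is
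\begin{equation}\label{lent}
\lambda_I:=w_I\sum_{I':\,I\in\cJ(I')}\theta_{I'}\le w_I\sum_{n\ge3}\frac n{4n^3}\le\frac{w_I}8 .
\end{equation}

\begin{alem}\label{lem-pos}
For every interval $I$, there is a probability measure $\mu_I$ on the subsets of $I$ such that $\mu_I(I)\ge w_I/4$ and
\begin{equation}\label{muI}
\widehat\mu_I=\exp\Big(-w_Id_I+\lambda_Ie_I-\sum_{J\in\cJ(I)}\theta_Iw_Je_J\Big).
\end{equation}
\end{alem}

\begin{proof}
Select each $J\in\cJ(I)$ independently with probability $1-e^{-\theta_Iw_J}$, and let $\pi$ be the law of the union of the selected intervals. Then
$$\widehat\pi=\exp\Big(-\sum_{J\in\cJ(I)}\theta_Iw_Je_J\Big),\qquad\pi(\emptyset)\ge e^{-|I|^2\theta_I}\ge\frac34 .$$
Let $F$ and $J_1,\dots,J_r$ be as in Lemma \ref{lem-dom}. Considering the event that exactly $J_1,\dots,J_r$ are selected, we obtain
\begin{equation}\label{piF}
\pi(F)\ge\pi(\emptyset)\prod_{i=1}^r\big(e^{\theta_Iw_{J_i}}-1\big)\ge\pi(\emptyset)\,w_I .
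\end{equation}
Now set
$$\pi':=\pi-(1-e^{-w_I})\,\pi(\emptyset)\,D_I .$$
This measure has total mass $1$. We have $\pi'(\emptyset)=e^{-w_I}\pi(\emptyset)>0$. By \eqref{piF}, $\pi'(F)\ge0$ for every other union of blocks $F\neq I$. Since $\ell_I$ is odd and $w_I\le1/2$,
$$\pi'(I)\ge(1-e^{-w_I})\,\pi(\emptyset)\ge\frac9{16}\,w_I .$$
So $\pi'$ is a probability measure. If $d_I(A)=1$, then $A$ meets every non-empty union of blocks, so that $\widehat\pi(A)=\pi(\emptyset)$. Together with \eqref{DI}, this gives $\widehat{\pi'}=e^{-w_Id_I}\,\widehat\pi$.

Finally set
$$\mu_I:=e^{\lambda_I}\pi'-(e^{\lambda_I}-1)\,\delta_I .$$
Its total mass is $1$, and by \eqref{lent},
$$\mu_I(I)=e^{\lambda_I}\big(\pi'(I)-(1-e^{-\lambda_I})\big)\ge\frac9{16}w_I-\frac18w_I\ge\frac{w_I}4 .$$
Hence $\mu_I$ is a probability measure. If $A$ meets $I$, then $\widehat\mu_I(A)=e^{\lambda_I}\widehat{\pi'}(A)$. Otherwise $\widehat\mu_I(A)=1=\widehat{\pi'}(A)$. This proves \eqref{muI}.
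\end{proof}

Let $(Z_I)_I$ be independent random sets with respective laws $\mu_I$, and let $Z:=\bigcup_IZ_I$. The construction commutes with translations, so $X_k:=\one_{\{k\in Z\}}$ is stationary. For a finite set $A$ we have $\P(Z\cap A=\emptyset)=\prod_I\widehat\mu_I(A)$. By the definition of $\lambda_I$,
$$\sum_I\sum_{J\in\cJ(I)}\theta_Iw_Je_J(A)=\sum_J\lambda_Je_J(A).$$
These sums, as well as $\sum_Iw_Id_I(A)$, are at most $\sum_Iw_Ie_I(A)\le|A|\sum_nne^{-p_n}<\infty$. So the borrowed and lent weights cancel in the product of the expressions \eqref{muI}, and \eqref{void} holds. By \eqref{void}, \eqref{small} and Lemma \ref{lem-pos},
\begin{equation}\label{qn}
\P(X_0=1)\le\sum_{n\ge1}ne^{-p_n}\le\varepsilon\qquad\text{and}\qquad q_n\le p_n+\log4 .
\end{equation}

\subsubsection*{The mixing rate}

\begin{alem}
For every $k\ge1$, $\beta_X(k)\le\varepsilon a_k$.
\end{alem}

\begin{proof}
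Let $V_-\subset(-\infty,0]$ and $V_+\subset[k,\infty)$ be finite, and $V:=V_-\cup V_+$. Let $P$ be the law of $Z\cap V$, and $Q$ the law of the union of independent copies of $Z\cap V_-$ and $Z\cap V_+$. By stationarity and approximation by cylinder sets, $\beta_X(k)$ is the supremum of $\frac12\|P-Q\|$ over the choices of $V_-$ and $V_+$.

The signed measures on the subsets of $V$ form a commutative Banach algebra for the total variation norm and the product $\delta_F*\delta_{F'}:=\delta_{F\cup F'}$, with unit $\delta_\emptyset$. The map $\pi\mapsto\widehat\pi$ turns $*$ into the pointwise product of functions of $A\subset V$. It is injective, by M\"obius inversion. By \eqref{void}, for $A\subset V$,
$$\widehat P(A)=\widehat Q(A)\exp\Big(-\sum_Iw_I\big[d_I(A)-d_I(A\cap V_-)-d_I(A\cap V_+)\big]\Big).$$
The bracket vanishes if $I$ misses one of the half-lines $(-\infty,0]$ and $[k,\infty)$. It also vanishes if some block of $I$ is contained in $[1,k-1]$, since the three terms are then zero. Let $\mathcal I_k$ be the set of the remaining intervals.

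For $V'\subset V$, by \eqref{DI}, the function $A\mapsto d_I(A\cap V')$ is the transform of the image of $D_I$ under $F\mapsto F\cap V'$. This image has norm at most $2^{\ell_I}$. Hence $P=Q*\exp(-R)$, where the exponential is taken in the algebra and
$$\|R\|\le3\sum_{I\in\mathcal I_k}2^{\ell_I}w_I .$$

Let $I\in\mathcal I_k$ have length $n$, and let $m=H(p_n)$. Then $I\supset[0,k]$. If we had $k\ge6m$, the block following the one which contains $0$ would lie in $[1,6m-1]\subset[1,k-1]$. So $k<6m$, and
$$\varphi(k)\le\psi(6m)\le b_m/2\le p_n/2.$$
With \eqref{largeB}, this gives $2^{\ell_I}w_I\le e^{-3p_n/4}\le a_ke^{-p_n/4}$. There are $n$ intervals of length $n$ containing $0$, so $\|R\|\le\varepsilon a_k<1$ by \eqref{small}. Finally $\|P-Q\|\le e^{\|R\|}-1\le2\varepsilon a_k$.
\end{proof}

\subsubsection*{The probability of long runs}
By \eqref{qn}, it remains to bound $p_n$.

(i) Assume that $\sum_k1/\varphi(k)=\infty$. By Cauchy's condensation test, $\sum_j2^j/\varphi(2^j)=\infty$. Since $2^j/\psi(2^j)\ge\frac12\min(1,2^j/\varphi(2^j))$, the same test gives $\sum_k1/\psi(k)=\infty$. By monotonicity, $\sum_k1/b_k=\infty$. Now
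\begin{equation}\label{Llow}
\frac n{p_n}=\frac{\Lambda(p_n)}{p_n}\ge\frac18\sum_{k\le H(p_n/2)}\frac1{b_k},
\end{equation}
and therefore $p_n=o(n)$.

(ii) Assume that $\varphi(k)/k$ is non-decreasing. Then $b_k\le C\varphi(6k)$, so for all $j\ge1$
$$\sum_{k\le j}\frac1{b_k}\ge\frac{U_{6j+5}-U_5}{6C}\ge c\,U_j.$$
By \eqref{pn} and \eqref{Hp}, $H(p_n/2)\ge j_n:=\lceil n^{\eta/3}\rceil$ for large $n$. The ratio $U_j/\sum_{k\le j}k^{-1}$ is a weighted mean of the first $j$ terms of the non-increasing sequence $k/\varphi(k)$, so it is non-increasing in $j$. Hence $U_{j_n}\ge c\,U_n$, and \eqref{Llow} gives $p_n=O(n/U_n)$. The same bound holds for $q_n$, because $n/U_n\ge\varphi(1)$.

(iii) If $a_k=e^{-k/\tau}$ with $\tau\ge1$, then $b_k\le24k$ for $k\ge B$. So, as $p\to\infty$,
$$\Lambda(p)\ge\frac14\sum_{B\le k\le p/24}\Big(\frac p{24k}-1\Big)=(1+o(1))\,\frac{p\log p}{96}.$$
Thus $\Lambda(97n/\log n)\ge n$ for large $n$, that is $p_n\le97n/\log n$. This completes the proof of Theorem \ref{thm-runs}. \qed

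\end{document}
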